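\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.4em}

\newcommand{\BI}{\mathfrak{BI}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title[Irreducible $\BI$-modules over an arbitrary field]{Finite-dimensional irreducible modules of the Bannai--Ito algebra over an arbitrary field}
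\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal Bannai--Ito algebra $\BI$ has generators $X,Y,Z$, subject to the centrality of $\{X,Y\}-Z$, $\{Y,Z\}-X$ and $\{Z,X\}-Y$. Huang classified its finite-dimensional irreducible modules over an algebraically closed field of characteristic zero. We remove both hypotheses on the field. Over an algebraically closed field of odd characteristic $p$, Huang's list remains valid below dimension $2p$, and every other irreducible module has dimension exactly $2p$. We give matrices for the latter modules and parametrize them by an explicit open subset of the spectrum of the center, which we present by generators and relations. We also treat characteristic two, and we determine the Schur indices over an arbitrary field.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\F$ is a field, $p\geq 0$ is its characteristic and $\overline\F$ is an algebraic closure. Algebras are associative and have an identity. We write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$.

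The universal Bannai--Ito algebra $\BI$ is the $\F$-algebra on generators $X,Y,Z$ in which
$$
\{X,Y\}-Z,\qquad \{Y,Z\}-X,\qquad \{Z,X\}-Y
$$
are required to be central. Giving scalar values to these three elements produces the algebras attached to the Bannai--Ito polynomials in \cite{TVZ}. For $p\neq2$ the algebra $\BI$ is also the universal additive DAHA of type $(C_1^\vee,C_1)$ \cite{GVZ}.

For $\F$ algebraically closed and $p=0$, Huang \cite{H} classified the finite-dimensional irreducible $\BI$-modules, correcting \cite{HWG}. Up to twisting they form two families $E_d(a,b,c)$ and $O_d(a,b,c)$, all of whose members are quotients of a module of Verma type. The following special case of our results shows that such quotients do not suffice when $p>0$.

\begin{exam}
Let $\F$ be algebraically closed with $p$ odd. Consider the irreducible $\BI$-modules on which
$$
\{X,Y\}=Z,\quad \{Y,Z\}=X,\quad \{Z,X\}=Y,\quad X^2+Y^2+Z^2=-\tfrac14 .
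$$
One of them is $O_{p-1}(0,0,0)$, of dimension $p$. The others have dimension $2p$ and correspond bijectively to the nonzero points of the surface
$$
x+y+z=0,\qquad \Omega^2=-4xyz .
$$
Here $x,y,z$ are the values of $(X^p-X)^2$, $(Y^p-Y)^2$, $(Z^p-Z)^2$. A quotient of a twisted Verma module has $xyz=0$, so most of these modules are not such quotients.
\end{exam}

In this paper we classify the finite-dimensional irreducible $\BI$-modules over every field. The main new part is the case of dimension $2p$. There we attach to a module four traceless $2\times2$ matrices with sum zero, and read off its central character and its irreducibility from them.

The closest earlier work is as follows. For $p\neq2$, an irreducible $\BI$-module over $\overline\F$ is a solution of an additive Deligne--Simpson problem of type $\widetilde D_4$. Crawley-Boevey \cite{CB1,CB2} decided, over any algebraically closed field, which conjugacy classes admit an irreducible solution, and he proved uniqueness in the rigid case. The possible dimensions, and the existence and uniqueness statements below dimension $2p$, can also be extracted from his theorem. It does not construct or parametrize the non-rigid solutions, which have dimension $2p$. Etingof \cite[Appendix]{BFG} proved that symplectic reflection algebras in characteristic $p$ are finite over their centers and found the associated graded center; see also \cite{BC}. For the universal Askey--Wilson algebra at roots of unity, Huang determined the center \cite{Hcenter} and bounded the dimensions of irreducible modules \cite{Hroots}. For $p=2$ the problem over $\overline\F$ reduces to the three-dimensional simple Lie algebra, whose irreducible modules were treated by Dolotkazin \cite{D}. We claim no novelty for that list, but we derive it in a form suited to arbitrary fields.

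The results are stated in \S\ref{s:result}. In \S\ref{s:Verma} we construct an infinite-dimensional module from which all our modules for $p\ne2$ are obtained. In \S\ref{s:small} we treat dimensions below $2p$. In \S\ref{s:center} we compute the center, and in \S\ref{s:large} we treat dimension $2p$. Characteristic two is the subject of \S\ref{s:two}, and arbitrary fields are the subject of \S\ref{s:field}.

\section{Statement of results}\label{s:result}

\begin{defn}
The algebra $\BI$ is generated by $X,Y,Z$, subject to the relations that
$$
\kappa=\{X,Y\}-Z,\qquad \lambda=\{Y,Z\}-X,\qquad \mu=\{Z,X\}-Y
$$
commute with $X,Y,Z$.
\end{defn}

Suppose for now that $p\neq 2$. Put
$$
\mathbf e_0=(1,1,1),\quad \mathbf e_1=(1,-1,-1),\quad \mathbf e_2=(-1,1,-1),\quad \mathbf e_3=(-1,-1,1),
$$
and define $t_j=\frac12\,\mathbf e_j\cdot(X,Y,Z)-\frac14$ and $h_j=t_j^2$ for $0\leq j\leq 3$. Thus
$$
X=t_0+t_1+\tfrac12,\qquad Y=t_0+t_2+\tfrac12,\qquad Z=t_0+t_3+\tfrac12 .
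$$

\begin{lem}[\cite{GVZ}]\label{lem:daha}
The algebra $\BI$ is presented by the generators $t_0,\dots,t_3$ and the relations that $t_0+t_1+t_2+t_3=-1$ and that $h_0,\dots,h_3$ are central. Moreover
\begin{equation}\label{e:kappa}
\kappa=h_0-h_1-h_2+h_3,\quad \lambda=h_0+h_1-h_2-h_3,\quad \mu=h_0-h_1+h_2-h_3 ,
\end{equation}
and $Q=X^2+Y^2+Z^2$ equals $h_0+h_1+h_2+h_3-\frac14$.
\end{lem}
\begin{proof}
In the free algebra on $X,Y,Z$ we have $4h_j=Q+\frac14+\mathbf e_j\cdot(\lambda,\mu,\kappa)$. This gives the four formulas. It remains to see that $Q$ is central in $\BI$. This follows from $[X^2,Y]=[X,\{X,Y\}]=[X,Z]=-[Z^2,Y]$ and cyclic symmetry.
\end{proof}

Hence the symmetric group $S_4$ acts on $\BI$ by permuting the $t_j$. For a module $V$ and $\sigma\in S_4$, the \emph{twist} $V^\sigma$ is the space $V$ with $t_j$ acting as $t_{\sigma(j)}$. The normal Klein four-subgroup $V_4$ acts by the sign changes of $X,Y,Z$ used in \cite{H}.

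Given $k=(k_0,k_1,k_2,k_3)$ and $\nu$, put $\rho=\nu+k_1+k_2$ and, for $i\in\Z$,
\begin{gather*}
\theta_i=(-1)^i(\nu+k_1+\tfrac12+i),\qquad \theta_i^*=(-1)^i(\nu+k_2+\tfrac12+i),\\
\varphi_i=\begin{cases}k_0^2-(\nu+i)^2&\text{if $i$ is even},\\ k_3^2-(\rho+i)^2&\text{if $i$ is odd}.\end{cases}
\end{gather*}
For $n\geq1$ and $k\in\F^4$, call $(n,k)$ \emph{admissible} if $n$ is odd and $k_0+k_1+k_2+k_3=-n$, or if $n$ is even and $2k_0=-n$.

\begin{prop}\label{prop:modules}
Assume $p\neq2$. In each of the following cases there is an $n$-dimensional $\BI$-module on which $h_j=k_j^2$ for all $j$ and on which $X,Y$ have the matrices
$$
\begin{pmatrix}\theta_0&&&\zeta\\1&\theta_1\\&\ddots&\ddots\\&&1&\theta_{n-1}\end{pmatrix},
\qquad
\begin{pmatrix}\theta_0^*&\varphi_1\\&\theta_1^*&\ddots\\&&\ddots&\varphi_{n-1}\\ \zeta'&&&\theta_{n-1}^*\end{pmatrix}.
$$
\begin{enumerate}
\item The pair $(n,k)$ is admissible, $\nu=k_0$, and the corner entries $\zeta,\zeta'$ are omitted. We denote this module by $L_n(k)$.
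\item $p$ is odd, $n=2p$, the parameters $k\in\F^4$, $\nu\in\F$, $\zeta\in\F^\times$ are arbitrary, and $\zeta'=\varphi_0/\zeta$. We denote this module by $W(k,\nu,\zeta)$.
\end{enumerate}
\end{prop}

With $n=d+1$, the modules of \cite{H} are $E_d(a,b,c)=L_n(-\frac n2,a,b,c)$ and $O_d(a,b,c)=L_n(k)$, where $k_j=\frac12\mathbf e_j\cdot(a,b,c)-\frac n4$. Call a positive integer $n$ \emph{small} if $p=0$ or $n<2p$.

\begin{thm}\label{thm:small}
Assume that $\F$ is algebraically closed, that $p\neq2$, and that $n$ is small.
\begin{enumerate}
\item For odd $n$, the $n$-dimensional irreducible $\BI$-modules are, up to isomorphism, the $L_n(k)$ with $(n,k)$ admissible and
\begin{equation}\label{e:odd}
2k_j+m\neq0\qquad\text{for all $j$ and all even $m$ with $0<m<n$}.
\end{equation}
They are pairwise non-isomorphic.
\item For even $n$, they are the $L_n(k)^\sigma$ with $\sigma\in V_4$, with $(n,k)$ admissible and
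\begin{equation}\label{e:even}
k_0\pm k_1\pm k_2\pm k_3+m\neq0\qquad\text{for all signs and all odd $m$ with $0<m<n$}.
\end{equation}
Two of them are isomorphic exactly when they have the same $\sigma,k_1^2,k_2^2,k_3^2$.
\end{enumerate}
\end{thm}

For $p=0$ this is \cite[Theorems 2.5 and 2.8]{H}, where the proof for odd $n$ is omitted. The irreducibility criterion for even $n$ is \cite[Theorem 4.5]{H}. We give an independent proof of the whole statement.

Now let $p$ be odd. Put
$$
\wp(s)=s^p-s,\qquad g(s)=s\,(s^{(p-1)/2}-1)^2,
$$
so that $g(s^2)=\wp(s)^2$. Define
$$
x=\wp(X)^2,\qquad y=\wp(Y)^2,\qquad z=\wp(Z)^2,\qquad \hat h_j=g(h_j).
$$
Let $\hat\kappa,\hat\lambda,\hat\mu$ be given by \eqref{e:kappa} with $\hat h_j$ in place of $h_j$, and set
$$
G=\begin{pmatrix}2x&\hat\kappa&\hat\mu\\ \hat\kappa&2y&\hat\lambda\\ \hat\mu&\hat\lambda&2z\end{pmatrix}.
$$
We shall see that the commutator $[\wp(X)^2,\wp(Y)^2]$, computed over $\Z[\frac12]$, is uniquely divisible by $p$. Let $\Omega$ be the image in $\BI$ of
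$$
\tfrac1{2p}\,[\wp(X)^2,\wp(Y)^2].
$$

\begin{thm}\label{thm:center}
Assume that $\F$ is algebraically closed and $p$ is odd. The center of $\BI$ is the commutative algebra with generators $h_0,\dots,h_3,x,y,z,\Omega$ and defining relations
\begin{equation}\label{e:rel}
x+y+z=\hat h_0+\hat h_1+\hat h_2+\hat h_3,\qquad 2\Omega^2+\det G=0 .
\end{equation}
The algebra $\BI$ is a finite module over its center and has PI degree $2p$.
\end{thm}

Let $\mathbf X\subseteq\F^8$ be the set of solutions $(h_0,\dots,h_3,x,y,z,\Omega)$ of \eqref{e:rel}, that is, the set of central characters. Call a point of $\mathbf X$ \emph{degenerate} if at least one of the following holds:
\begin{itemize}
\item $\rank G\leq1$;
\item for some $j$, the scalar $h_j$ is the square of a nonzero element of $\F_p$ and $\mathbf e_jG=0$.
\end{itemize}
For a parameter $s$ we abbreviate $\bar s=\wp(s)$, and we put $\Phi_0=\bar k_0^2-\bar\nu^2$ and $\Phi_1=\bar k_3^2-\bar\rho^2$.

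\begin{thm}\label{thm:large}
Assume that $\F$ is algebraically closed and $p$ is odd.
\begin{enumerate}
\item Every irreducible $\BI$-module has dimension at most $2p$.
\item Taking the central character is a bijection from the isomorphism classes of $2p$-dimensional irreducible $\BI$-modules onto the nondegenerate points of $\mathbf X$.
\item Every $2p$-dimensional irreducible $\BI$-module is isomorphic to some $W(k,\nu,\zeta)^\sigma$ with $\sigma\in S_4$.
\item The module $W(k,\nu,\zeta)$ has the central character given by $h_j=k_j^2$ and
\begin{equation}\label{e:char}
\begin{aligned}
x&=(\bar\nu+\bar k_1)^2+\zeta,\\
y&=(\bar\nu+\bar k_2)^2+\Phi_0\Phi_1/\zeta,\\
z&=(\bar k_1+\bar k_2)^2+(\Phi_1-\zeta)(1-\Phi_0/\zeta),\\
\Omega&=2\big((\bar\nu+\bar k_1)\Phi_0\Phi_1/\zeta+(\bar\nu+\bar k_2)\zeta-\bar\nu\Phi_1-\bar\rho\Phi_0\big).
\end{aligned}
\end{equation}
It is irreducible if and only if this point is nondegenerate.
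\end{enumerate}
\end{thm}

Next let $p=2$. Put
\begin{gather*}
H=X+Y+Z+\kappa+\lambda+\mu,\qquad U=X+Y+\lambda+\mu,\qquad D=Y+Z+\mu+\kappa,\\
B=DU,\qquad q=H^2+H,\qquad \omega=B^2+B+qH,\qquad \xi=U^4,\qquad \eta=D^4 .
\end{gather*}

\begin{thm}\label{thm:two}
Assume that $\F$ is algebraically closed and $p=2$. The elements $q,\omega,\xi,\eta$ are central. For each value of $(\kappa,\lambda,\mu)$ in $\F^3$, the irreducible $\BI$-modules are, up to isomorphism, one module of dimension $1$, one of dimension $3$, and one of dimension $4$ for each nonzero value $(q,\omega,\xi,\eta)\in\F^4$ satisfying
$$
\xi\eta=\omega^2+q\omega+q^3 .
$$
\end{thm}

Matrices for these modules are given in \S\ref{s:two}.

Finally let $\F$ be arbitrary. By the \emph{parameters} of a finite-dimensional irreducible module over $\overline\F$ we mean the scalars that label it above. They are $k_0,\dots,k_3$ in Theorem \ref{thm:small}(i), and $k_1^2,k_2^2,k_3^2$ in Theorem \ref{thm:small}(ii). In Theorem \ref{thm:large} they are the coordinates of the central character. In Theorem \ref{thm:two} they are $\kappa,\lambda,\mu$, together with $q,\omega,\xi,\eta$ in dimension $4$. The group $\Aut(\overline\F/\F)$ acts on isomorphism classes by acting on the parameters.

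For $r_1,r_2,r_3$ in a field $K$ of characteristic different from $2$, put
$$
\Delta(r_1,r_2,r_3)=(r_3-r_1-r_2)^2-4r_1r_2 .
$$
Let $\Cl(r_1,r_2,r_3)$ be the $K$-algebra generated by $u_1,u_2$ with $u_1^2=r_1$, $u_2^2=r_2$ and $(u_1+u_2)^2=r_3$. It is symmetric in $r_1,r_2,r_3$, and it is a quaternion algebra when $\Delta\neq0$.

\begin{thm}\label{thm:field}
Let $\F$ be any field. Let $\overline V$ be an irreducible $\overline\F\otimes\BI$-module of finite dimension $n$, and let $\A$ be the image of $\BI$ in $\End(\overline V)$. Then $\A$ is a finite-dimensional simple $\F$-algebra, and its center $K$ is the field generated over $\F$ by the parameters of $\overline V$. The irreducible $\A$-module $V$ satisfies
$$
\dim_\F V=n\,[K:\F]\,\ind\A .
$$
The assignment $\overline V\mapsto V$ is a bijection from the $\Aut(\overline\F/\F)$-orbits of isomorphism classes onto the isomorphism classes of finite-dimensional irreducible $\BI$-modules. The Schur index $\ind\A$ is determined as follows.
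\begin{enumerate}
\item If $n$ is odd, or if $p\neq2$ and $4\mid n$, then $\ind\A=1$.
\item If $p\neq2$, $n\equiv2\pmod4$ is small, and $\overline V$ is a twist of $L_n(k)$, then $\A$ is Brauer equivalent to $\Cl(k_1^2,k_2^2,k_3^2)$.
\item Let $p$ be odd and $n=2p$, so that $\ind\A$ divides $2p$. After a twist we have $\Delta(\hat h_0,\hat h_1,x)\neq0$, and then $\ind\A$ is even if and only if $\Cl(\hat h_0,\hat h_1,x)$ is a division algebra over $K$. Let $L$ be the quadratic closure of $K$. Then $\overline V$ is a twist of some $W(k,\nu,\zeta)$ with $k_j,\bar\nu,\zeta\in L$, and $p$ divides $\ind\A$ if and only if $\zeta$ is not a norm from $L[s]/(\wp(s)-\bar\nu)$.
\item Let $p=2$ and $n=4$. If $\xi=\eta=0$ then $\ind\A=1$. Otherwise $\A$ is the cyclic algebra generated by
$$
K[H,B]/(H^2+H+q,\ B^2+B+qH+\omega)
$$
and by $U$ (if $\xi\neq0$) or $D$ (if $\eta\neq0$), with the relations \eqref{e:gwa} below and $U^4=\xi$ or $D^4=\eta$.
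\end{enumerate}
\end{thm}

\section{An infinite-dimensional $\BI$-module and a universal property}\label{s:Verma}

Let $\Lambda$ be a commutative ring containing $\frac12$, and let $k_0,\dots,k_3,\nu\in\Lambda$. Let $\W$ be the free $\Lambda$-module with basis $\{v_i\}_{i\in\Z}$. Define operators on $\W$ by
\begin{equation}\label{e:table}
\begin{array}{c|l|l}
&\text{$i$ even}&\text{$i$ odd}\\ \hline
t_0v_i&(\nu+i)v_i+\varphi_iv_{i-1}&-(\nu+i+1)v_i+v_{i+1}\\
t_1v_i&k_1v_i+v_{i+1}-\varphi_iv_{i-1}&-k_1v_i\\
t_2v_i&k_2v_i&-k_2v_i-v_{i+1}+\varphi_iv_{i-1}\\
t_3v_i&-(\rho+i+1)v_i-v_{i+1}&(\rho+i)v_i-\varphi_iv_{i-1}
\end{array}
\end{equation}

\begin{lem}\label{lem:W}
These operators satisfy $\sum_jt_j=-1$ and $t_j^2=k_j^2$. Thus $\BI$ acts on $\W$, and
$$
Xv_i=\theta_iv_i+v_{i+1},\qquad Yv_i=\theta_i^*v_i+\varphi_iv_{i-1}.
$$
\end{lem}
\begin{proof}
The sum and the formulas for $X,Y$ come from adding rows of \eqref{e:table}. For even $i$, the operator $t_0$ preserves the span of $v_{i-1},v_i$, where it has trace $0$ and determinant $-(\nu+i)^2-\varphi_i=-k_0^2$. The same argument applies to $t_3$ for odd $i$. Finally, $t_1-k_1$ maps $\W$ into the span of the $v_i$ with $i$ odd, which $t_1+k_1$ annihilates. Likewise $(t_2-k_2)(t_2+k_2)=0$.
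\end{proof}

Take $\Lambda=\F$ with $p\neq2$. If $\nu=k_0$ then $\varphi_0=0$, so the $v_i$ with $i\geq0$ span a submodule $M(k)$. This is the module of Verma type from \cite[\S3]{H}. It is free over $\F[X]$ on $v_0$.

\begin{proof}[Proof of Proposition \ref{prop:modules}]
If $(n,k)$ is admissible and $\nu=k_0$, then $\varphi_n=0$. We let $L_n(k)$ be the quotient of $M(k)$ by the span of the $v_i$ with $i\geq n$. If $p$ is odd, then \eqref{e:table} is periodic in $i$ with period $2p$, so the operator $T\colon v_i\mapsto v_{i+2p}$ commutes with $\BI$. We let $W(k,\nu,\zeta)=\W/(T-\zeta)\W$.
\end{proof}

\begin{lem}\label{lem:charpoly}
For odd $n$, the characteristic polynomial of $t_j$ on $L_n(k)$ is $(s-k_j)(s^2-k_j^2)^{(n-1)/2}$. For even $n$, it is $(s-k_0)^2(s^2-k_0^2)^{n/2-1}$ when $j=0$ and $(s^2-k_j^2)^{n/2}$ when $j\neq0$.
\end{lem}
\begin{proof}
The operators $t_1,t_2$ become triangular when the basis is ordered by parity. The operators $t_0,t_3$ consist of the $2\times2$ blocks above and some $1\times1$ blocks. The latter are $k_0$ for $t_0$ at $v_0$, and one more at $v_{n-1}$. That block is $-(\rho+n)=k_3$ for $t_3$ if $n$ is odd, and $-(k_0+n)=k_0$ for $t_0$ if $n$ is even.
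\end{proof}

The next statement is a form of the universal property in \cite[\S3]{H}.

\begin{prop}\label{prop:universal}
Let $V$ be a $\BI$-module on which $h_j=k_j^2$ for all $j$. Suppose that $v\in V$ satisfies $t_0v=k_0v$ and $t_2v=k_2v$. Then $\F[X]v$ is a submodule, and there is a homomorphism $M(k)\to V$ sending $v_0$ to $v$.
\end{prop}
\begin{proof}
Since $X-\frac12=t_0+t_1$ and $X+\frac12=-t_2-t_3$, we have
$$
\{t_0,X-\tfrac12\}=(X-\tfrac12)^2+h_0-h_1,\qquad
\{t_2,X+\tfrac12\}=-(X+\tfrac12)^2-h_2+h_3 .
$$
By induction on the degree, $\F[X]v$ is invariant under $t_0$ and $t_2$. These two elements and $X$ generate $\BI$, so $\F[X]v$ is a submodule. Apply this to $\BI/I$, where $I$ is the left ideal generated by $t_0-k_0$, $t_2-k_2$ and the $h_j-k_j^2$. It follows that $\BI/I$ is generated by $1$ over $\F[X]$. Therefore its surjection onto the free $\F[X]$-module $M(k)$ is an isomorphism.
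\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{s:small}

In this section $\F$ is algebraically closed, $p\neq2$, and $n$ is small. We repeatedly use that an even integer $m$ with $0<m\leq n$ is nonzero in $\F$. By Schur's lemma, the $h_j$ act as scalars on finite-dimensional irreducible modules.

\begin{lem}\label{lem:meet}
Let $V$ be a finite-dimensional irreducible $\BI$-module and let $i\neq j$. An eigenspace of $t_i$ and an eigenspace of $t_j$ meet in dimension at most $1$.
\end{lem}
\begin{proof}
After a twist, $(i,j)=(0,2)$. Suppose that the intersection is nonzero. By Proposition \ref{prop:universal}, each of its nonzero vectors generates $V$ over $\F[X]$. Hence, for an eigenvalue $\theta$ of $X$, the subspace $(X-\theta)V$ is a hyperplane which contains none of these vectors.
\end{proof}

\begin{prop}\label{prop:form}
Let $V$ be an irreducible $\BI$-module of dimension $n$.
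\begin{enumerate}
\item If $n$ is odd, then $V\cong L_n(k)$ with $k_j=\tr t_j$.
\item If $n$ is even, then exactly one $t_j$ has nonzero trace. If it is $t_0$, then $V\cong L_n(k)$, where $k_0=-n/2$ and $k_1,k_2,k_3$ are any square roots of $h_1,h_2,h_3$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $d_j$ be the largest dimension of an eigenspace of $t_j$, attained at the eigenvalue $k_j$. From $(t_j-k_j)(t_j+k_j)=0$ we get
$$
d_j\geq n/2,\qquad \tr t_j=(2d_j-n)k_j .
$$
Also $\sum_j\tr t_j=-n$, and Lemma \ref{lem:meet} gives $d_i+d_j\leq n+1$ for $i\neq j$.

If $n$ is odd, then every $d_j$ equals $(n+1)/2$, so $k_j=\tr t_j$. If $n$ is even, then $n\neq0$ in $\F$, so the $d_j$ are not all $n/2$. Thus one of them, say $d_0$, equals $n/2+1$, and the others equal $n/2$. Then $2k_0=-n$, and for $j\neq0$ either square root of $h_j$ can serve as $k_j$.

In both cases $(n,k)$ is admissible and $d_0+d_2=n+1$. By Proposition \ref{prop:universal} there is a surjection $M(k)\to V$. It maps $v_0,\dots,v_{n-1}$ to a basis, because $v_i$ is a monic polynomial of degree $i$ in $X$ applied to $v_0$. Let $M'$ be the span of $v_0,\dots,v_n$. The kernel meets $M'$ in a line, spanned by a vector $f=\sum_{i\leq n}c_iv_i$ with $c_n=1$. It suffices to prove $f=v_n$. Indeed, the kernel then contains $\F[X]v_n$, and it equals $\F[X]v_n$ by dimension.

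Let $n$ be even. Then $t_0$ and $t_2$ preserve $M'$, so $f$ is an eigenvector of both. The trace of $t_2$ is $k_2$ on $M'$ and $0$ on $V\cong M'/\F f$. Hence $t_2f=k_2f$. For odd $i$ the vectors $(t_2-k_2)v_i$ have distinct leading terms $-v_{i+1}$, and for even $i$ they vanish. So $c_i=0$ for odd $i$. Comparing the coefficients of $v_i$ and $v_n$ in $t_0f$ now gives $(n-i)c_i=0$ for even $i$. Thus $f=v_n$.

Let $n$ be odd. Then $t_1$ and $t_3$ preserve $M'$. The trace of $t_1$ is $0$ on $M'$ and $k_1$ on $V$, so $t_1f=-k_1f$. As before, this forces $c_i=0$ for even $i$. Comparing coefficients in $t_3f$ gives $(n-i)c_i=0$ for odd $i$. Again $f=v_n$.
\end{proof}

\begin{prop}\label{prop:irr}
The module $L_n(k)$ is irreducible if and only if \eqref{e:odd} holds (for odd $n$) or \eqref{e:even} holds (for even $n$).
\end{prop}
\begin{proof}
Suppose that $L_n(k)$ is irreducible. Then $\varphi_m\neq0$ for $0<m<n$, since otherwise $v_m,\dots,v_{n-1}$ span a submodule. For even $m$ we have $\varphi_m=-m(2k_0+m)$, and for odd $m$ we have $\varphi_m=k_3^2-(k_0+k_1+k_2+m)^2$. By Lemma \ref{lem:charpoly} and Proposition \ref{prop:form}, the module $L_n(k)$ stays irreducible if we permute the $k_j$ (for odd $n$) or change the signs of $k_1,k_2,k_3$ (for even $n$). This gives \eqref{e:odd} and \eqref{e:even}.

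Conversely, suppose that $L=L_n(k)$ is reducible. Let $J=\{j:k_j\neq0\}$. For $j\in J$ and a subquotient $V$ of $L$, put
$$
\delta_j(V)=\dim\ker(t_j-k_j)-\dim\ker(t_j+k_j).
$$
This integer is additive along composition series. By Proposition \ref{prop:form} and Lemma \ref{lem:charpoly}, a composition factor $V$ of dimension $m<n$ has one of two types.
\begin{enumerate}[(a)]
\item $m$ is odd, $\delta_j(V)=\pm1$ for all $j\in J$, and $\sum_{j\in J}\delta_j(V)k_j=-m$.
\item $m$ is even, and for one $j\in J$ we have $\delta_j(V)=\pm2$ and $\delta_j(V)k_j=-m$. The other $\delta_i(V)$ vanish.
\end{enumerate}

Let $n$ be even. Then $0\in J$ and $\delta_0(L)=2$, so some factor has $\delta_0>0$. Type (b) would give $m=n$ in $\F$, which is impossible because $n-m$ is even. Type (a) violates \eqref{e:even}.

Let $n$ be odd. No factor of type (a) has $\delta_j=1$ for all $j\in J$, for this would again give $m=n$ in $\F$. In particular $J$ is nonempty. Since $\sum_{j\in J}\delta_j(L)=|J|>0$, some factor has $\sum_{j\in J}\delta_j>0$. If it has type (b), then $2k_j+m=0$ for some $j$. If it has type (a), then $\delta_j=-1$ for exactly one $j$, because $|J|\leq4$. In that case $2k_j+(n-m)=0$. Either way \eqref{e:odd} fails.
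\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Combine Propositions \ref{prop:form} and \ref{prop:irr}, noting that $V_4$ permutes the indices simply transitively. By Lemma \ref{lem:charpoly}, the traces of the $t_j$ recover $k$ for odd $n$ and recover $\sigma$ for even $n$. For even $n$ the central elements $h_j$ then recover $k_1^2,k_2^2,k_3^2$.
\end{proof}

\section{The center of $\BI$ in odd characteristic}\label{s:center}

In this section and the next, $\F$ is algebraically closed and $p$ is odd.

\begin{lem}\label{lem:xcentral}
The elements $x,y,z$ are central.
\end{lem}
\begin{proof}
The polynomial $\wp(s)^2=g(s^2)$ is invariant under $s\mapsto\pm s+c$ for $c\in\F_p$. Hence
$$
x=g\big((t_0+t_1)^2\big)=g\big((t_2+t_3)^2\big).
$$
Since $(t_i+t_j)^2=h_i+h_j+\{t_i,t_j\}$ commutes with $t_i$ and $t_j$, the element $x$ is central. The same argument applies to $y$ and $z$.
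\end{proof}

Over a field of characteristic different from $2$, the monomials $X^aY^bZ^c\kappa^r\lambda^s\mu^t$ form a basis of $\BI$ \cite[Theorem 3.4]{HR}. They span the algebra $\widetilde\BI$ defined by the same presentation over $\Z[\frac12]$, and they are independent over $\mathbb Q$. So $\widetilde\BI$ is torsion-free.

We use the standard Poisson bracket arising from reduction modulo $p$; see for example \cite{BK}. Let $\mathcal R$ be a ring without $p$-torsion, and let $a,b$ be central in $\mathcal R/p\mathcal R$. For lifts $\tilde a,\tilde b$, put
$$
\langle a,b\rangle=p^{-1}[\tilde a,\tilde b]\bmod p .
$$
This does not depend on the lifts, and it is central by the Jacobi identity. It is alternating, it is a derivation in each argument, and it vanishes when $a$ has a central lift. In particular $\Omega=\frac12\langle x,y\rangle$ is well defined and central.

\begin{lem}\label{lem:finite}
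The algebra $\BI$ is a domain. As a module over $P=\F[h_0,\dots,h_3,x,y]$, it is spanned by the $8p^2$ monomials $X^aY^bZ^c$ with $a,b<2p$ and $c<2$.
\end{lem}
\begin{proof}
Filter $\BI$ by giving $X,Y,Z$ degree $1$ and $\kappa,\lambda,\mu$ degree $0$. The associated graded algebra is a skew polynomial ring over $\F[\kappa,\lambda,\mu]$ in three anticommuting variables. Hence $\BI$ is a domain. By Lemma \ref{lem:daha}, $P$ contains $\kappa,\lambda,\mu,Q$. We have $Z^2=Q-X^2-Y^2$, while $X^{2p}-x$ and $Y^{2p}-y$ have degree less than $2p$. The spanning statement follows by induction, first on $a+b+c$ and then on $c$.
\end{proof}

Now take $\Lambda=\F[k_0,\dots,k_3,\nu]$, a polynomial ring. Then $\W$ is free over $R=\Lambda[T^{\pm1}]$ with basis $v_0,\dots,v_{2p-1}$, and $\BI$ acts $R$-linearly. Every $W(k,\nu,\zeta)$ is a specialization of $\W$ with $T\mapsto\zeta$. Let $E$ be an algebraic closure of the fraction field of $R$.

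\begin{prop}\label{prop:values}
The module $E\otimes_R\W$ is irreducible over $E\otimes\BI$. The elements $x,y,z,\Omega$ act on $\W$ by the formulas \eqref{e:char} with $T$ in place of $\zeta$. The characteristic polynomials of $X,Y,Z$ over $R$ are $\wp(s)^2-x$, $\wp(s)^2-y$, $\wp(s)^2-z$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:small} over $E$, a composition factor of dimension less than $2p$ would force some $k_j$ or some $k_0\pm k_1\pm k_2\pm k_3$ to lie in $\F_p$. This is impossible, so $E\otimes_R\W$ is irreducible. In particular $x,y,z$ act on it as scalars.

For $C=X,Y,Z$ the vectors $C^iv_0$ with $0\leq i<2p$ are linearly independent over $R$. For $X$ and $Y$ this is clear from Lemma \ref{lem:W}, as no $\varphi_i$ vanishes. For $Z$ it suffices to specialize $\nu=k_0$, after which $Z^iv_0\in\pm v_i+\sum_{0\leq l<i}Rv_l$. The statement on characteristic polynomials follows.

\emph{The values of $x$ and $y$.} Over one period, $\theta_i$ runs through $\pm(\nu+k_1)+\F_p$ and $\theta_i^*$ runs through $\pm(\nu+k_2)+\F_p$. The product of the $\varphi_i$ over one period is $\Phi_0$ for the even $i$ and $\Phi_1$ for the odd $i$. By Lemma \ref{lem:W},
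\begin{align*}
x-(\bar\nu+\bar k_1)^2&=\prod_{i=0}^{2p-1}(X-\theta_i)=T,\\
y-(\bar\nu+\bar k_2)^2&=\prod_{i=0}^{2p-1}(Y-\theta_i^*)=\Phi_0\Phi_1T^{-1}.
\end{align*}

\emph{The value of $z$.} The operator $t_1+t_2=-Z-\frac12$ also has characteristic polynomial $\wp(s)^2-z$. List the even-indexed basis vectors first. Then $t_1+t_2-k_1-k_2$ has the block form $\left(\begin{smallmatrix}0&C_1\\C_0&*\end{smallmatrix}\right)$, where
$$
C_0v_{2i}=v_{2i+1}-\varphi_{2i}v_{2i-1},\qquad C_1v_{2i+1}=\varphi_{2i+1}v_{2i}-v_{2i+2}.
$$
These are cyclic bidiagonal matrices of odd size $p$, with determinants $1-\Phi_0/T$ and $\Phi_1-T$. Therefore $(\bar k_1+\bar k_2)^2-z=-(\Phi_1-T)(1-\Phi_0/T)$.

\emph{The value of $\Omega$.} Consider $\W$ over the polynomial ring $\Z[\frac12][k,\nu]$. Define operators $Sv_i=v_{i+1}$ and $Nv_i=(\nu+i)v_i$, and let $\pi$ be the projection onto the span of the even-indexed $v_i$. Let $\mathcal D$ be the $\Z[\frac12][k]$-algebra generated by $S^{\pm1},N,\pi$. It contains the image of $\widetilde\BI$. Each of its elements is a finite sum
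$$
\sum_iS^i\big(f_i(N)\pi+f_i'(N)(1-\pi)\big),
$$
and the polynomials $f_i,f_i'$ can be read off from the action on $v_0$ and $v_1$. So $\mathcal D$ is torsion-free, and $\mathcal D/p\mathcal D$ acts faithfully on $\W/p\W$.

The elements $T=S^{2p}$ and $\wp(N)$ are central modulo $p$, and $\wp(N)$ acts on $\W/p\W$ as $\bar\nu$. We therefore denote it by $\bar\nu$, and the formulas for $x$ and $y$ hold in $\mathcal D/p\mathcal D$. Since
$$
[\wp(N),T]=T\big(\wp(N+2p)-\wp(N)\big)\equiv-2pT\pmod{p^2},
$$
we have $\langle\bar\nu,T\rangle=-2T$. The $k_j$ are central in $\mathcal D$, so the Leibniz rule gives
\begin{equation}\label{e:jac}
\Omega=-T\Big(\frac{\partial x}{\partial\bar\nu}\frac{\partial y}{\partial T}-\frac{\partial x}{\partial T}\frac{\partial y}{\partial\bar\nu}\Big)
=2(\bar\nu+\bar k_1)\frac{\Phi_0\Phi_1}{T}+2(\bar\nu+\bar k_2)T+\frac{\partial(\Phi_0\Phi_1)}{\partial\bar\nu}.
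\end{equation}
The last term equals $-2\bar\nu\Phi_1-2\bar\rho\Phi_0$.
\end{proof}

We now interpret these values. Recall that traceless $2\times2$ matrices satisfy $\{A,A'\}=\tr(AA')\,I$. On them $\tr(AA'A'')$ is an alternating form. It is the determinant in the coordinates $(a,b,c)$ of $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Hence the Gram matrix of $A,A',A''$ for the trace form has determinant $-2\tr(AA'A'')^2$.

Given scalars $h=(h_0,\dots,h_3)$, a \emph{shadow} over $h$ is a quadruple $\tau=(\tau_0,\dots,\tau_3)$ of traceless $2\times2$ matrices with $\sum_j\tau_j=0$ and $\tau_j^2=\hat h_j$. Put $A_j=\tau_0+\tau_j$ for $j=1,2,3$. Let $\chi(h,\tau)$ be the point with first coordinates $h$ and with
$$
x=A_1^2,\qquad y=A_2^2,\qquad z=A_3^2,\qquad \Omega=\tr(A_1A_2A_3)=2\tr(\tau_0\tau_1\tau_2).
$$
Since $2\tau_j=\mathbf e_j\cdot(A_1,A_2,A_3)$, the conditions $\tau_j^2=\hat h_j$ are equivalent to the following two statements: $x+y+z=\sum_j\hat h_j$, and $G$ is the Gram matrix of $A_1,A_2,A_3$. Thus $\chi(h,\tau)$ satisfies \eqref{e:rel}.

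\begin{lem}\label{lem:shadow}
The matrices
\begin{equation}\label{e:shadow}
\begin{aligned}
\tau_0&=\begin{pmatrix}\bar\nu&\zeta\\ \Phi_0/\zeta&-\bar\nu\end{pmatrix},&
\tau_1&=\begin{pmatrix}\bar k_1&0\\1-\Phi_0/\zeta&-\bar k_1\end{pmatrix},\\
\tau_2&=\begin{pmatrix}\bar k_2&\Phi_1-\zeta\\0&-\bar k_2\end{pmatrix},&
\tau_3&=\begin{pmatrix}-\bar\rho&-\Phi_1\\-1&\bar\rho\end{pmatrix}
\end{aligned}
\end{equation}
form a shadow over $h=(k_0^2,\dots,k_3^2)$, and $\chi(h,\tau)$ is the point \eqref{e:char}.
\end{lem}
\begin{proof}
The matrices sum to zero and satisfy $\tau_j^2=\bar k_j^2$. The coordinates of $A_1$, $A_2$ and $\tau_0$ are
$$
(\bar\nu+\bar k_1,\ \zeta,\ 1),\qquad(\bar\nu+\bar k_2,\ \Phi_1,\ \Phi_0/\zeta),\qquad(\bar\nu,\ \zeta,\ \Phi_0/\zeta).
$$
The first two give $x$ and $y$. Since $A_3=2\tau_0-A_1-A_2$, the value of $\Omega$ is twice the determinant of these three rows. Finally $z=(\tau_1+\tau_2)^2$.
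\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
The Jacobian in \eqref{e:jac} is nonzero. Hence the images of $h_0,\dots,h_3,x,y$ in $R$ are algebraically independent. So $P$ is a polynomial ring and acts faithfully on $\W$. By Lemma \ref{lem:finite}, $\BI$ is a domain integral over $P$, so each nonzero ideal meets $P$ nontrivially. Therefore $\BI$ acts faithfully on $\W$. By Proposition \ref{prop:values} and Lemma \ref{lem:shadow}, the relations \eqref{e:rel} hold in $\BI$.

Eliminate $z$ by the first relation. As a polynomial in $x,y$ over $\F[h_0,\dots,h_3]$, the element $\det G$ has leading form $-8xy(x+y)$. It is therefore a squarefree nonunit of $P$. Consequently $P'=P[\Omega]$ is isomorphic to $P[s]/(2s^2+\det G)$. This is a normal domain, and its fraction field $K'$ is quadratic over the fraction field $K_0$ of $P$.

By Lemma \ref{lem:finite}, the division algebra $K_0\otimes_P\BI$ has dimension at most $8p^2$ over $K_0$. So it has dimension at most $4p^2$ over its central subfield $K'$. It acts on the irreducible module $E\otimes_R\W$, with its center acting by scalars. By Burnside's theorem its dimension over its center is at least $4p^2$. Hence its center is $K'$, and the PI degree is $2p$. The center of $\BI$ lies in $K'$ and is integral over $P'$, so it equals $P'$.
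\end{proof}

\begin{lem}\label{lem:twist}
If $V$ has central character $\chi(h,\tau)$, then $V^\sigma$ has central character $\chi(h^\sigma,\tau^\sigma)$, where $h^\sigma_j=h_{\sigma(j)}$ and $\tau^\sigma_j=\tau_{\sigma(j)}$.
\end{lem}
\begin{proof}
The group $S_4$ permutes $X,Y,Z$ up to sign in the same way as it permutes $A_1,A_2,A_3$. This settles $x,y,z$. The element $x+y+z=\sum_j\hat h_j$ has a central lift to $\widetilde\BI$, so $\langle x,y\rangle=\langle y,z\rangle=\langle z,x\rangle$. A transposition in $S_4$ induces a transposition of $x,y,z$, so it negates $\Omega$. It also negates $\tr(\tau_0\tau_1\tau_2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{s:large}

\begin{lem}\label{lem:degenerate}
A point of $\mathbf X$ is degenerate if and only if it is the central character of an irreducible module of dimension less than $2p$.
\end{lem}
\begin{proof}
Let $(n,k)$ be admissible with $n<2p$. On a composition factor of $L_n(k)$, the eigenvalues of $X$ and $Y$ are among the $\theta_i$ and $\theta^*_i$. So the central character of the factor satisfies
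\begin{equation}\label{e:smallchar}
h_j=k_j^2,\qquad x=(\bar k_0+\bar k_1)^2,\qquad y=(\bar k_0+\bar k_2)^2 .
\end{equation}
If $n$ is odd, then $\sum_j\bar k_j=0$. It follows that $G=2u^{\mathsf T}u$ for the row vector $u=(\bar k_0+\bar k_1,\bar k_0+\bar k_2,\bar k_0+\bar k_3)$, so $\rank G\leq1$. If $n$ is even, then $k_0\in\F_p^\times$ and $(x,y,z)=(\hat h_1,\hat h_2,\hat h_3)$. As $\hat h_0=0$, the latter equation is equivalent to $\mathbf e_0G=0$. A twist in $V_4$ conjugates $G$ by a diagonal sign matrix, and this matrix permutes the $\mathbf e_j$ as the twist permutes the $h_j$. By Theorem \ref{thm:small}, every irreducible module of dimension less than $2p$ therefore has a degenerate central character.

Conversely, a degenerate point has $\det G=0$ and so $\Omega=0$. It is thus determined by $h,x,y$. It suffices to find an admissible $(n,k)$ with $n<2p$ satisfying \eqref{e:smallchar}, possibly after a twist in $V_4$.

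Suppose that $\rank G\leq1$, and write $G=2u^{\mathsf T}u$. The scalars $c_j=\frac12\mathbf e_j\cdot u$ satisfy $c_j^2=\frac18\mathbf e_jG\mathbf e_j^{\mathsf T}=\hat h_j$. Since $\wp$ is an odd function, there are square roots $k_j$ of $h_j$ with $\bar k_j=c_j$. From $\sum_jc_j=0$ we get $\sum_jk_j\in\F_p$. So $\sum_jk_j=-n$ for an odd $n$ with $0<n<2p$, and \eqref{e:smallchar} holds.

In the remaining case we may assume that $h_0=k_0^2$ with $k_0\in\F_p^\times$ and that $\mathbf e_0G=0$. Then $2k_0=-n$ for an even $n$ with $0<n<2p$, and \eqref{e:smallchar} holds for any square roots $k_1,k_2,k_3$ of $h_1,h_2,h_3$.
\end{proof}

\begin{prop}\label{prop:exist}
Let $\chi\in\mathbf X$ satisfy $\rank G\geq2$. Then $\chi$ is the central character of a twist of some $W(k,\nu,\zeta)$. The scalars $k_j,\bar\nu,\zeta$ can be taken in any quadratically closed subfield of $\F$ containing the coordinates of $\chi$.
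\end{prop}
\begin{proof}
All choices below can be made in such a subfield, except that of $\nu$ itself. The trace form on traceless $2\times2$ matrices is nondegenerate, so there are $A_1,A_2,A_3$ with Gram matrix $G$. By \eqref{e:rel} we have $\tr(A_1A_2A_3)=\pm\Omega$. Negating all three matrices if necessary, we get the plus sign. Thus $\chi=\chi(h,\tau)$ for the shadow $\tau_j=\frac12\mathbf e_j\cdot(A_1,A_2,A_3)$.

The $\tau_j$ have no common invariant line, since the trace form has rank $1$ on traceless upper triangular matrices. For a line $\ell$ put $I(\ell)=\{j:\tau_j\ell\subseteq\ell\}$. As $\sum_j\tau_j=0$, we have $|I(\ell)|\leq2$.

Choose an eigenline $\ell$ of a nonzero $\tau_j$, an index $j_1\notin I(\ell)$, and an eigenline $\ell'$ of $\tau_{j_1}$. Then $\ell\neq\ell'$ and $|I(\ell)\cap I(\ell')|\leq1$. Choose $j_2\in I(\ell)$, taking it in $I(\ell)\cap I(\ell')$ if this set is nonempty. Of the two remaining indices, at most one lies in $I(\ell)$, at most one lies in $I(\ell')$, and neither lies in both. So we can name them $j_0,j_3$ with $j_0\notin I(\ell')$ and $j_3\notin I(\ell)$. By Lemma \ref{lem:twist} we may assume that $j_i=i$ for all $i$.

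Take a basis with first vector in $\ell$ and second vector in $\ell'$. Then $\tau_2$ is upper triangular and $\tau_1$ is lower triangular. The $(1,2)$-entry of $\tau_0$ and the $(2,1)$-entry of $\tau_3$ are nonzero. Rescale the basis so that the latter is $-1$, and call the former $\zeta$. Choose square roots $k_j$ of $h_j$ so that $\bar k_1$ and $\bar k_2$ are the $(1,1)$-entries of $\tau_1$ and $\tau_2$. Choose $\nu$ so that $\bar\nu$ is the $(1,1)$-entry of $\tau_0$. The equations $\sum_j\tau_j=0$, $\tau_0^2=\bar k_0^2$ and $\tau_3^2=\bar k_3^2$ now force $\tau$ to be \eqref{e:shadow}. Apply Proposition \ref{prop:values} and Lemma \ref{lem:shadow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We use the following standard result \cite[Theorems I.13.5 and III.1.6]{BG}. Consider a prime affine algebra over an algebraically closed field which is finite over its center and has PI degree $n$. Its irreducible modules have dimension at most $n$, and the annihilator of one of dimension $n$ is generated by a maximal ideal of the center.

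By Lemma \ref{lem:finite} and Theorem \ref{thm:center}, this applies to $\BI$ with $n=2p$, and (i) follows. It also shows that a $2p$-dimensional irreducible module is the only irreducible module with its central character. By Lemma \ref{lem:degenerate}, that character is nondegenerate.

Conversely, a $2p$-dimensional module with a nondegenerate central character has no composition factor of smaller dimension, by Lemma \ref{lem:degenerate}. So it is irreducible. Proposition \ref{prop:exist} supplies such a module for each nondegenerate point, which proves (ii) and (iii). Part (iv) follows from these remarks and Proposition \ref{prop:values}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{s:two}

Let $\F$ be algebraically closed with $p=2$, so that anticommutators are commutators. We have
$$
X=H+D+\lambda,\qquad Y=H+U+D+\mu,\qquad Z=H+U+\kappa .
$$
In these terms $\BI$ is the algebra over $\F[\kappa,\lambda,\mu]$ generated by $H,U,D$ with
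$$
[H,U]=U,\qquad[H,D]=D,\qquad[U,D]=H .
$$
We treat it as a generalized Weyl algebra in the sense of \cite{Bav}. The elements $H$ and $B=DU$ commute, $UD=B+H$, and
\begin{equation}\label{e:gwa}
\begin{aligned}
HU&=U(H+1),& BU&=U(B+H+1),\\
HD&=D(H+1),& BD&=D(B+H).
\end{aligned}
\end{equation}
It follows that $q$ and $\omega$ are central. From $[U^2,D]=U$ and $[D^2,U]=D$ we see that $\xi$ and $\eta$ are central. The monomials $U^aH^bD^c$ span $\BI$ over $\F[\kappa,\lambda,\mu]$. So $\BI$ is finite over an affine central subalgebra, and its irreducible modules are finite-dimensional.

For $\e,f\in\F$ and $i\in\Z/4\Z$ put
$$
\e_i=\e+i,\qquad (f_0,f_1,f_2,f_3)=(f,\ f+\e+1,\ f+1,\ f+\e).
$$
Thus $f_{i-1}+f_i=\e_i$ and $f_i+f_{i+2}=1$. Let $q=\e^2+\e$ and $\omega=f^2+f+q\e$. The four distinct pairs $(\e_i,f_i)$ are all the pairs which give these values of $q$ and $\omega$. Moreover
\begin{equation}\label{e:norm}
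f_0f_1f_2f_3=(\omega+q\e)(\omega+q\e+q)=\omega^2+q\omega+q^3 .
\end{equation}
Given $\alpha_i,\beta_i\in\F$ with $\alpha_i\beta_i=f_i$, the formulas
\begin{equation}\label{e:four}
Hw_i=\e_iw_i,\qquad Uw_i=\alpha_iw_{i+1},\qquad Dw_{i+1}=\beta_iw_i\qquad(i\in\Z/4\Z)
\end{equation}
define a module on which $\xi=\prod_i\alpha_i$ and $\eta=\prod_i\beta_i$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $V$ be irreducible, and let $v$ be a common eigenvector of $H,B$ with weight $(\e,f)$. By \eqref{e:gwa}, the vectors $U^iv$ and $D^iv$ have weights $(\e_i,f_i)$ and $(\e_{-i},f_{-i})$, and they span $V$. Since $U^4$ and $D^4$ act as scalars, the weight space of $v$ is $\F v$. This holds for every choice of $v$. So $V$ is a sum of one-dimensional weight spaces indexed by a subset of $\Z/4\Z$.

Suppose that $n=\dim V<4$. By irreducibility the subset is an interval, say $\{0,\dots,n-1\}$. Then $f_{n-1}=f_{-1}=0$, which excludes $n=2$. For $n=1$ we get $H=U=D=0$. For $n=3$ we get $\e=1$ and $f_0=f_1=1$. After rescaling, $H=\operatorname{diag}(1,0,1)$, and $U,D$ are the lower and upper shift matrices. Both of these modules exist and are irreducible.

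If $\dim V=4$, then $V$ has the form \eqref{e:four}, and \eqref{e:norm} gives $\xi\eta=\omega^2+q\omega+q^3$. Conversely, fix a solution $(q,\omega,\xi,\eta)$ of this equation. It determines the four weights. Suppose that $\xi\neq0$. Up to rescaling there is exactly one module \eqref{e:four} with these values, namely the one with $\alpha_0=\alpha_1=\alpha_2=1$ and $\alpha_3=\xi$. It is irreducible. The case $\eta\neq0$ is the same.

Suppose that $\xi=\eta=0$, so that $\alpha_i=\beta_j=0$ for some $i,j$. If $i\neq j$, then $w_{j+1},\dots,w_i$ span a proper submodule. So the module is irreducible exactly when a single $f_i$ vanishes and $\alpha_i=\beta_i=0$. It is then unique up to rescaling. By \eqref{e:norm} at least one $f_i$ vanishes. Two of them vanish if and only if $(0,0)$ is one of the weights, that is, if and only if $q=\omega=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:field}}\label{s:field}

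We use the basic facts on central simple algebras found in \cite{GS}.

\begin{lem}\label{lem:kernel}
Let $\A$ be a central simple $K$-algebra, and let $\overline V$ be its irreducible module over an algebraic closure $\overline K$.
\begin{enumerate}
\item The index $\ind\A$ divides the dimension of the kernel on $\overline V$ of any element of $\A$.
\item Let $\operatorname{char}K\neq2$, and let $r_1,r_2,r_3\in K$ satisfy $\Delta(r_1,r_2,r_3)\neq0$. Suppose that $u_1,u_2\in\A$ satisfy $u_i^2=r_i$, and that $(u_1+u_2)^2-r_3$ has a two-dimensional kernel on $\overline V$. Then $\A$ is Brauer equivalent to $\Cl(r_1,r_2,r_3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\A=\End_{\mathbb D}(V)$, where $\mathbb D$ is a division algebra of degree $m=\ind\A$. Then $\overline K\otimes_KV\cong\overline V^{\,m}$. Suppose that an element of $\A$ has a kernel of dimension $d$ on $\overline V$. Its kernel $V_0$ on $V$ is a $\mathbb D$-subspace with $\dim_KV_0=md$. Hence $m^2$ divides $md$, which proves (i).

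In (ii) we have $d=2$, so $\End_{\mathbb D}(V_0)$ has dimension $4$ over $K$. It is Brauer equivalent to $\A$. The elements $u_1,u_2$ commute with $(u_1+u_2)^2$, so they preserve $V_0$. They define a homomorphism $\Cl(r_1,r_2,r_3)\to\End_{\mathbb D}(V_0)$. It is an isomorphism, since the source is simple of dimension $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
The algebra $\A$ is generated by three matrices with entries algebraic over $\F$, so it is finite-dimensional. It spans $\End(\overline V)$ over $\overline\F$, so it is prime and hence simple. Its center $K$ consists of scalars, and $\overline\F\otimes_K\A=\End(\overline V)$. This gives the dimension formula.

Conversely, let $V$ be a finite-dimensional irreducible $\BI$-module. The image $\A'$ of $\BI$ in $\End_\F(V)$ is simple. The irreducible $\overline\F\otimes_\F\A'$-modules correspond to the $\F$-embeddings of the center of $\A'$ into $\overline\F$, and these embeddings form one orbit. This proves the bijection.

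Let $K_1$ be the field generated over $\F$ by the parameters. Each parameter is the value of a central element or a reduced trace, so $K_1\subseteq K$. Our constructions realize $\overline V$ over the separable closure of $K_1$, so $K$ is separable over $K_1$. An automorphism fixing $K_1$ fixes the isomorphism class of $\overline V$, so it fixes $K$. Hence $K=K_1$. Note also that twisting does not change $\A$.

(i) For odd $n$ our matrices have entries in $K$, so $\ind\A=1$. Let $p\neq2$ and $4\mid n$. Then $n$ is small, and we may take $\overline V=L_n(k)$. By Lemma \ref{lem:charpoly}, the kernel of $t_0+n/2$ has dimension $n/2+1$. So $\ind\A$ divides $\gcd(n,n/2+1)=1$.

(ii) Take $\overline V=L_n(k)$. Condition \eqref{e:even} with $m=n/2$ gives
$$
\Delta(k_1^2,k_2^2,k_3^2)=\prod_{\pm,\pm}(k_1\pm k_2\pm k_3)\neq0 .
$$
We have
$$
(t_2+t_3)^2-k_1^2=(X+\tfrac12)^2-k_1^2=(X-\theta_{n/2-1})(X-\theta_{n/2}).
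$$
This quadratic divides the characteristic polynomial of $X$, and $X$ has a cyclic vector. So the kernel has dimension $2$, and Lemma \ref{lem:kernel}(ii) applies.

(iii) Write the central character as $\chi(h,\tau)$, as in the proof of Proposition \ref{prop:exist}. A nonzero $\tau_i$ has at most two invariant lines, and each of them is invariant under at most one other $\tau_j$. So some pair $\tau_i,\tau_j$ has no common invariant line. After a twist this pair is $\tau_0,\tau_1$. The commutator of such a pair is invertible, so
$$
\hat\Delta=\Delta(\hat h_0,\hat h_1,x)=[\tau_0,\tau_1]^2\neq0 .
$$

Choose a root $r$ of $g(s)-x$ in an extension $K'$ of $K$ of odd degree, taking $r=0$ if $x=0$. By Theorem \ref{thm:large}(iii) and Proposition \ref{prop:values}, the characteristic polynomial of $t_0+t_1$ on $\overline V$ is $g(s^2)-x$. It is divisible by $s^2-r$, and the quotient is coprime to $s^2-r$. Hence $(t_0+t_1)^2-r$ has a two-dimensional kernel. In $K'[u]/(u^2-r)$ we have
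\begin{equation}\label{e:prod}
\hat\Delta=\prod_{c\in\F_p}\Delta\big(h_0,h_1,(u+c)^2\big).
\end{equation}
To see this, use $\Delta(k_0^2,k_1^2,u^2)=\prod(u\pm k_0\pm k_1)$ and $\prod_c(s+c)=\wp(s)$. In particular $\Delta_0=\Delta(h_0,h_1,r)\neq0$. By Lemma \ref{lem:kernel}(ii), $K'\otimes_K\A$ is Brauer equivalent to $\Cl(h_0,h_1,r)$.

We claim that $\Cl(h_0,h_1,r)\cong\Cl(\hat h_0,\hat h_1,x)$ over $K'$. If $x=0$, both algebras contain a nonzero nilpotent element, so both split. Let $x\neq0$. The anticommuting elements $u_1+u_2$ and $[u_1,u_2]$ identify the two algebras with the quaternion symbols $(r,\Delta_0)$ and $(x,\hat\Delta)$. The ratio $x/r=(r^{(p-1)/2}-1)^2$ is a square. Pairing $c$ with $-c$ in \eqref{e:prod} shows that $\hat\Delta/\Delta_0$ is a norm from $K'[u]/(u^2-r)$. This proves the claim. Restriction along an extension of odd degree is injective on the $2$-primary part of the Brauer group. So the $2$-primary component of the class of $\A$ is the class of $\Cl(\hat h_0,\hat h_1,x)$.

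By Proposition \ref{prop:exist} and Theorem \ref{thm:large}, after another twist we have $\overline V=W(k,\nu,\zeta)$ with $k_j,\bar\nu,\zeta\in L$. The operators $S,N,\pi$ of \S\ref{s:center} act on $\overline V$, where $S^{2p}=\zeta$ and $\wp(N)=\bar\nu$. They generate an $L$-algebra $\mathcal E$ of dimension at most $4p^2$ which contains $L\otimes_K\A$. Hence $\mathcal E=L\otimes_K\A$. It is Brauer equivalent to $\pi\mathcal E\pi$, which is generated by $N$ and $S^2$ with
$$
\wp(N)=\bar\nu,\qquad(S^2)^p=\zeta,\qquad NS^2=S^2(N+2).
$$
This cyclic algebra of degree $p$ splits if and only if $\zeta$ is a norm from $L[s]/(\wp(s)-\bar\nu)$. Since $L$ is a union of extensions of $K$ of $2$-power degree, restriction to $L$ is injective on the $p$-primary part of the Brauer group. This proves (iii).

(iv) If $\xi=\eta=0$, then $U$ has a one-dimensional kernel by \S\ref{s:two}, and Lemma \ref{lem:kernel}(i) gives $\ind\A=1$. In general $H$ and $B$ generate the stated four-dimensional \'etale $K$-algebra, because they have four distinct weights. By \eqref{e:gwa}, the elements $U$ and $D$ induce mutually inverse automorphisms of it, which permute these weights cyclically. If $\xi\neq0$, then $D=BU^{-1}$. So $\A$ is a quotient of the stated cyclic algebra, and it equals that algebra by simplicity. The case $\eta\neq0$ is the same, with $U=D^{-1}B$.
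\end{proof}

\end{document}
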